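\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\GridVoronoi}{\textsc{GridVoronoi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\vor}{\mathrm{Vor}}
\newcommand{\del}{\mathrm{Del}}

\title{Output-Sensitive Voronoi Diagrams from Nested Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Miller and Sheehy proved that the Voronoi diagram of $n$ points in fixed
  dimension can be built in $O(f\log n\log\Delta)$ time, where $f$ counts its
  faces and $\Delta$ is the spread of the points.
  We give a short, elementary proof of this bound.
  Our algorithm surrounds the input with grid points at $O(\log\Delta)$ scales
  and then deletes them one at a time, finest scale first.
  While one scale is being deleted, the next one keeps the relevant empty balls
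  small.
  Each destroyed simplex is therefore determined by a face of the output and one
  of a constant number of sets of grid points, so each scale destroys $O(f)$
  simplices.
  The proof needs no results on mesh generation, weighted triangulations, or
  kinetic data structures.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The number $f$ of faces in the Voronoi diagram of $n$ points in $\R^d$ may be as
small as $\Theta(n)$ or as large as $\Theta(n^{\lceil d/2\rceil})$.
One would like to construct the diagram, or its dual Delaunay triangulation, in
time nearly proportional to $f$.
Seidel's shelling algorithm takes $O(n^2+f\log n)$ time~\cite{seidel}.
Later convex hull algorithms do better when $f$ is small, but in general dimension
they still spend a power of $n$ per face when $f$ is linear~\cite{chan}.
Polylogarithmic time per face was reached in $\R^3$ by Chan, Snoeyink, and
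Yap~\cite{csy} and in $\R^4$ by Amato and Ramos~\cite{ar}.

Miller and Sheehy~\cite{ms} obtained $O(f\log n\log\Delta)$ time in every fixed
dimension, where the spread $\Delta$ is the diameter of the input divided by the
distance between its closest pair.
They add Steiner points to form a quality mesh.
They then remove these points simultaneously, by raising the weights of the input
points and following the weighted Delaunay triangulation through its flips.
To count the flips, they overlay two Voronoi diagrams and apply a packing argument.
Their proof rests on the running time and feature size guarantees of Sparse Voronoi
Refinement~\cite{svr} and on the degree bound for well-spaced points~\cite{mttw}.

\paragraph{Contribution}

We prove the same bound with a simpler deterministic algorithm, \GridVoronoi.
The new observation is that the mesh can be dispensed with if the Steiner points
are removed \emph{in order of scale}.
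We take them from the grids $2^i\Z^d$, insert them from coarse to fine, insert the
input, and delete them from fine to coarse.
The running time comes down to the fact that a large ball contains a grid point
(Lemma~\ref{lem:short}).
This fact makes every insertion a problem of constant size, which replaces the
meshing algorithm.
It also bounds the number of simplices destroyed by the deletions, which replaces
the overlay argument.

Apart from search trees, heaps, and Voronoi--Delaunay duality, the only result we
use without proof is that a closest pair of $n$ points in $\R^d$ can be found in
$O(n\log n)$ time~\cite{bs}.
The input is assumed to be in general position, as it must be for the flips
in~\cite{ms}.
The further assumption $\Delta=2^{O(n)}$ made there is not needed.

\paragraph{Related Work}

The plan of adding Steiner points, removing them, and charging the removal to the
faces of the output belongs to Miller and Sheehy.
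Sheehy~\cite{sheehy} refined their algorithm and its overlay analysis to compute
weighted $\alpha$-complexes.
Bern, Eppstein, and Gilbert~\cite{beg} showed that Steiner points taken from a
quadtree make the Delaunay triangulation sparse.
Our grids are a crude version of their construction.

The two update routines are also known.
Insertion is a brute-force form of the method of Bowyer~\cite{bowyer} and
Watson~\cite{watson}.
Deletion is the ear queue of Devillers~\cite{devillers}, who derived it from
Seidel's shelling and observed that the shelling meets no new vertices in this
setting.
We include a direct proof of it in $\R^d$.

\section{Background}
\label{sec:background}

\paragraph{Points and Costs}

The dimension $d\ge2$ is fixed, and hidden constants depend only on $d$.
The input is a set $P\subset\R^d$ of $n$ points.
We assume $\Delta\ge2$, since otherwise $n=O(1)$.
The distance from a point $x$ to a finite set $X$ is written $\dist(x,X)$.
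Arithmetic operations and comparisons take unit time, and dictionaries are
balanced search trees.

\paragraph{Voronoi Diagrams and Empty Balls}

All balls are open.
A ball \textbf{passes through} the points on its boundary, and it is
\textbf{empty} for $X$ if it contains no point of $X$.
The \textbf{Delaunay triangulation} $\del_X$ consists of the nonempty sets
$\sigma\subseteq X$ through which some empty ball passes.
Two points of such a set are \textbf{neighbors}.
The \textbf{Voronoi diagram} $\vor_X$ has a face dual to each $\sigma\in\del_X$,
namely
\[
  \{x\in\R^d : \|x-v\|=\dist(x,X)\text{ for all }v\in\sigma\}.
\]
The set $X$ is in \textbf{general position} if points of $X$ on a common sphere are
always affinely independent; equivalently, no $k$-sphere holds $k+3$ of them.
Then $\del_X$ triangulates the convex hull of $X$, and the face dual to $\sigma$ is
a convex polyhedron of dimension $d+1-|\sigma|$.
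In particular, Voronoi edges are dual to sets of $d$ points, and Voronoi vertices
are the circumcenters of the $d$-simplices.
We assume that $P$ is in general position, so $f=|\del_P|\ge n$.

We use two simple facts.
\begin{itemize}
  \item \textbf{Restriction.}
    If $P\subseteq X$ and $\sigma\in\del_X$, then $\sigma\cap P$ is empty or
    belongs to $\del_P$.
    The same ball is a witness.
  \item \textbf{Shrinking.}
    If a ball through $u\in X$ is not empty, then it contains a neighbor of $u$.
    To find one, scale the ball toward $u$ until it first becomes empty, and take
    a point that left it last.
\end{itemize}

\paragraph{Stars and Cavities}

Let $q\notin X$.
The \textbf{star} of $q$ is the set of $d$-simplices of $\del_{X\cup\{q\}}$ that
have $q$ as a vertex.
The \textbf{cavity} of $q$ is the set of $d$-simplices of $\del_X$ whose
circumballs contain $q$.
All other $d$-simplices are common to the two triangulations.
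So inserting $q$ replaces its cavity by its star, and deleting $q$ does the reverse.

\section{Algorithm}
\label{sec:algorithm}

\GridVoronoi{} chooses Steiner points, inserts them together with the input, and
then deletes them.
Throughout, it keeps the $d$-simplices of the current Delaunay triangulation in a
dictionary, with a list of the incident ones at each vertex.

\subsection{Preprocessing}
\label{sub:preprocessing}

Find a closest pair of $P$ and divide all coordinates by the $\ell_\infty$ distance
of that pair.
The smallest Euclidean distance is now between $1$ and $\sqrt d$.
Translate $P$ into a cube $[0,2^L)^d$, where $L\ge1$ is an integer and
$L=O(\log\Delta)$.
For $0\le i\le L$, let
\[
  r_i:=4d\cdot2^i
  \qquad\text{and}\qquad
  S_i:=\{g\in2^i\Z^d : \dist(g,P)<r_i\}.
\]
Each input point contributes $O(1)$ points to each $S_i$, and $|S_L|=O(1)$.
These contributions can be listed in $O(nL)$ time from the binary digits of the
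integer parts of the coordinates.
The \textbf{level} of a grid point is the largest $i$ for which $S_i$ contains it.
Note that all points of level at least $i$ lie in $2^i\Z^d$.

Let $C$ be the vertex set of a fixed simplex with the origin in its interior,
scaled by a factor $R$.
We take $R$ so large that all other points lie inside this simplex and every
$\sigma\in\del_P$ has a ball through it that is empty for $P\cup C$.
The points of $C$ and of the sets $S_i$ are the \textbf{Steiner points}.

Grids are degenerate, so we perturb the Steiner points, leaving $P$ fixed.
Each moves by less than $1$, and so little that the properties of $C$ and the
strict inequalities $\dist(g,P)<r_i$ for $g\in S_i$ persist.
Afterwards,
\begin{quote}
  $(\ast)$\quad no Steiner point lies in the affine hull of $d$ or fewer other
  points, or on the sphere through $d+1$ affinely independent other points.
\end{quote}
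The whole point set is then in general position, because a minimal affinely
dependent set on a sphere would include a Steiner point violating~$(\ast)$.

As usual, $R$ and the coordinate offsets $\varepsilon_j$ are kept symbolic, with
$1\gg1/R\gg\varepsilon_1\gg\varepsilon_2\gg\cdots>0$~\cite{em,yap}.
Each geometric test below asks for the sign of a polynomial of constant degree in
the coordinates of $O(1)$ points.
We answer it in $O(1)$ time by expanding in the symbols and reading off the
dominant nonzero term.
There are finitely many possible tests, and each of the finitely many ways to
violate~$(\ast)$ requires a nonzero polynomial in the symbols to vanish.
So real values of $R,\varepsilon_1,\varepsilon_2,\ldots$, chosen in this order,
give the same answers and meet all of the requirements above.
The analysis refers to such values.

\subsection{Inserting from coarse to fine}
\label{sub:inserting}

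Triangulate $C\cup S_L$ by brute force.
Insert the points of level $L-1$, then those of level $L-2$, and so on down to
level $0$.
Finally, insert the points of $P$.

To insert a point $q$ of level $i$, taking $i=0$ for an input point, collect the
set $N$ of current points within distance $r_i$ of $q$.
Remove each stored $d$-simplex with vertices in $N$ whose circumball contains $q$.
Add each $d$-simplex formed by $q$ and $d$ points of $N$ whose circumball is empty
for $N$.

\subsection{Deleting from fine to coarse}
\label{sub:deleting}

For $i=0,1,\ldots,L$, delete the grid points of level $i$ one at a time.

Let $q$ be the point being deleted and let $X$ be the set that will remain.
Define the \textbf{height} of $x\in\R^d$ to be
\[
  h(x):=\dist(x,X)^2-\|x-q\|^2.
\]
On the cell of $v$ in $\vor_X$, it equals the affine function
$h_v(x):=\|x-v\|^2-\|x-q\|^2$.
The simplices in the cavity of $q$ are dual to the vertices of $\vor_X$ of positive
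height, and we report them by sweeping upward.

The sweep maintains a current height $t$, a heap, and a set of \textbf{active}
edges of $\vor_X$, each named by its dual set of $d$ points.
Whenever a set $\tau$ is activated, it is paired with every active $\tau'$ for
which $\tau\cup\tau'$ consists of $d+1$ affinely independent points.
The lines of the two edges then meet at the circumcenter $x$ of $\tau\cup\tau'$.
The \textbf{key} of the pair is $h_v(x)$ for any $v\in\tau\cap\tau'$, and the pair
enters the heap if its key exceeds $t$.
\begin{enumerate}
  \item Set $t:=0$, and activate $\sigma\setminus\{q\}$ for each $\sigma$ in the
    star of $q$.
  \item Until the heap is empty, remove a pair $\tau,\tau'$ of least key.
    If both are still active, report $\sigma=\tau\cup\tau'$ and set $t$ to the key.
    In that case also toggle the $d+1$ facets of $\sigma$: deactivate the active
    ones, and then activate the others.
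\end{enumerate}
The reported simplices replace the star of $q$.

\subsection{Postprocessing}
\label{sub:postprocessing}

What remains is $\del_{P\cup C}$.
Output those faces of its $d$-simplices that have no vertex in $C$.
Reversing their inclusions and computing circumcenters gives the Voronoi diagram.

\section{Analysis}
\label{sec:analysis}

\subsection{The bounding simplex}

\begin{lemma}[Final Triangulation]\label{lem:final}
  The simplices of $\del_{P\cup C}$ with no vertex in $C$ are exactly those of
  $\del_P$, and $|\del_{P\cup C}|=O(f)$.
\end{lemma}
\begin{proof}
  The choice of $R$ gives $\del_P\subseteq\del_{P\cup C}$.
  By restriction, each simplex of $\del_{P\cup C}$ is the union of a member of
  $\del_P\cup\{\emptyset\}$ and one of the $2^{d+1}$ subsets of $C$.
\end{proof}

\subsection{Correctness and running time}

\begin{theorem}[Running Time]\label{thm:main}
  Let $P$ be a set of $n$ points in general position in $\R^d$ with spread
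  $\Delta$, and let $f$ be the number of faces of $\vor_P$.
  The deterministic algorithm \GridVoronoi{} computes $\vor_P$ in
  $O(f\log n\log\Delta)$ time.
\end{theorem}

In the extreme case $L>n^{d+1}$, the algorithm skips the grids and finds
$\del_{P\cup C}$ by testing all sets of $d+1$ points, in $O(n^{d+2})=O(fL)$ time.
So we may assume $L\le n^{d+1}$.
There are then $n^{O(1)}$ points in all, and every dictionary or heap operation
costs $O(\log n)$.

We begin with the geometric property that the grids are designed to have.

\begin{lemma}[Short Edges]\label{lem:short}
  Let $i<L$ and $X\supseteq S_{i+1}$.
  If $q\in X$ and $\dist(q,P)<r_i$, then every neighbor of $q$ in $\del_X$ is
  within distance $r_i$ of $q$.
\end{lemma}
\begin{proof}
  Otherwise some empty ball through $q$ has diameter greater than $r_i$.
  Scale it toward $q$ to get an empty ball $B$ of diameter $r_i$.
  Every point of $B$ is at distance less than $2r_i=r_{i+1}$ from $P$.
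  Some $g\in2^{i+1}\Z^d$ is within $\sqrt d\,2^i\le r_i/4$ of the center of $B$.
  Thus $g\in B$, and so $g\in S_{i+1}$.
  The perturbation moves $g$ by less than $1\le r_i/4$, which leaves it in $B$.
  This contradicts the emptiness of $B$.
\end{proof}

\paragraph{The Cost of an Update}

The next two lemmas show that each update is correct and takes $O(\log n)$ time
per simplex that it changes.

\begin{lemma}[Insertion]\label{lem:insertion}
  Each insertion is correct and takes $O(\log n)$ time.
\end{lemma}
\begin{proof}
  When $q$ is inserted at level $i$, all of $S_{i+1}$ is present.
  By Lemma~\ref{lem:short}, $N$ contains every neighbor of $q$ in the new
  triangulation.
  Apply shrinking in the new point set.
  The circumball of a cavity simplex contains only $q$, so each vertex of that
  simplex is a neighbor of $q$ and lies in $N$.
  A ball through $q$ that is empty for $N$ contains no neighbor of $q$, so it is
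  empty.
  Hence the algorithm removes exactly the cavity and adds exactly the star.

  To find $N$, keep the current points other than $C$ in a dictionary, indexed by
  the integer parts of their unperturbed coordinates.
  All indices lie in $2^i\Z^d$, because input points are present only when $i=0$.
  So it suffices to probe $O(1)$ indices near $q$ and to test the points of $C$.
  Each index holds $O(1)$ points, because input points are at least $1$ apart.
  Thus $|N|=O(1)$, and we can try all of its subsets with $O(1)$ dictionary
  operations.
\end{proof}

\begin{lemma}[Deletion, after Devillers~\cite{devillers}]\label{lem:deletion}
  The sweep reports exactly the cavity of $q$.
  It takes $O(m\log n)$ time, where $m$ is the total size of the star and the
  cavity of $q$.
\end{lemma}
\begin{proof}
  The Voronoi edge dual to $\tau$ has a unit direction $u$ normal to the hyperplane
  through $\tau$.
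  The slope of $h$ along it is $2u\cdot(q-w)$ for any $w\in\tau$, which is nonzero
  by~$(\ast)$.
  Direct every edge upward, from tail to head.
  The set $\{h\ge0\}$ is the Voronoi cell of $q$ before the deletion, and it is
  bounded because $q$ is inside the simplex $C$.
  So every edge has a head, though an unbounded edge has no tail.
  By general position, no vertex has height $0$.

  \emph{Every vertex $y$ of positive height is the head of at least two edges.}
  Let $y$ be dual to $\sigma$, with circumradius $r$, and write
  $q=\sum_{v\in\sigma}\lambda_vv$ with $\sum_v\lambda_v=1$.
  The edge dual to $\sigma\setminus\{v\}$ leaves $y$ in a direction $u$ with
  $u\cdot(v-w)<0$ for $w\in\sigma\setminus\{v\}$.
  Its slope is $2u\cdot(q-w)=2\lambda_v\,u\cdot(v-w)$, so $y$ is its head exactly
  when $\lambda_v>0$.
  If $\lambda_v$ were the only positive coefficient, then
  \[
    \|q-y\|\ \ge\ \lambda_vr-\sum_{w\ne v}|\lambda_w|\,r\ =\ r,
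  \]
  contrary to $h(y)>0$.

  \emph{The invariant.}
  Call a vertex \emph{pending} if it has positive height and its simplex has not
  been reported.
  We show by induction that pending vertices have height at least $t$, that all
  other vertices have height at most $t$, and that the active edges are exactly
  those with a pending head and no pending tail.
  This holds after Step~1, since $\tau\cup\{q\}$ is in the star exactly when $\tau$
  is dual to an edge that crosses height $0$.

  If no vertex is pending, then no edge is active and nothing more is reported.
  Otherwise let $y$ be a lowest pending vertex.
  All edges with head $y$ are active; choose two of them.
  When the later one was activated, $t$ was $0$ or the height of its tail, so
  $t<h(y)$.
  The pair therefore entered the heap with key $h(y)$, and it is still there
  because $y$ has not been reported.

  Consequently a pair of active edges will be removed from the heap, and the first
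  such pair has key at most $h(y)$.
  Let $x$ be the point where their lines meet.
  The key is at most the height of either head, since both heads are pending.
  It exceeds the height of any tail of the two edges, since it exceeded $t$ when
  the pair entered the heap.
  So $x$ lies on both edges and is the tail of neither.
  Distinct edges can meet only at a common endpoint, so $x$ is their common head.
  Thus $x$ is a lowest pending vertex, and the algorithm reports its simplex.
  The edges entering $x$ were active.
  The edges leaving $x$ were inactive, and their heads are pending.
  Toggling them restores the invariant.

  \emph{The cost.}
  There are $O(m)$ activations.
  Store each active $\tau$ in a dictionary under each of its subsets $\rho$ of
  size $d-1$, so that its partners are found by $d$ lookups.
  The edges stored under $\rho$ are sides of the convex polygon dual to $\rho$, and
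  they all meet height $t$.
  On this polygon $h$ is affine, and it is constant on no side.
  So at most two boundary points have height $t$, and at most four edges are stored
  under $\rho$.
  Each activation therefore creates $O(1)$ pairs, and the sweep performs $O(m)$
  dictionary and heap operations.
\end{proof}

\paragraph{Counting Simplices}

A single star may be large.
However, all the stars deleted at one level are together no larger than a constant
times the output.

\begin{lemma}[Star Bound]\label{lem:stars}
  For each $i$, deleting the grid points of level $i$ destroys $O(f)$
  $d$-simplices in total.
\end{lemma}
\begin{proof}
  Let $\sigma$ be in the star of a point $q$ of level $i$ when $q$ is deleted.
  Since $q$ never returns, $\sigma$ is destroyed only once, and it suffices to
  count the possible sets $\sigma$.
  By restriction, $\sigma\cap P\in\del_P\cup\{\emptyset\}$.
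  If $i=L$, only $O(1)$ Steiner points are left, and we are done.

  If $i<L$, all of $S_{i+1}$ is still present, so by Lemma~\ref{lem:short} every
  vertex of $\sigma$ is within $r_i$ of $q$.
  Choose $p\in P$ within $r_i$ of $q$, taking $p\in\sigma$ if $\sigma$ meets $P$.
  There are at most $(d+1)f+n=O(f)$ possibilities for the pair $(\sigma\cap P,p)$.
  Each vertex of $\sigma\setminus P$ is in $C$, or is a perturbed point of
  $2^i\Z^d$ within distance $2r_i=8d\cdot2^i$ of $p$.
  Given $p$, there are $O(1)$ such points, and hence $O(1)$ possibilities for
  $\sigma\setminus P$.
\end{proof}

\paragraph{The main result.}

It remains to add up the costs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The output is correct by Lemmas~\ref{lem:final}, \ref{lem:insertion},
  and~\ref{lem:deletion}.
  Preprocessing and the $O(nL)$ insertions take $O(nL\log n)$ time.
  By Lemma~\ref{lem:stars}, the deletions destroy $O(fL)$ simplices.
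  Every simplex they create is either destroyed later or belongs to
  $\del_{P\cup C}$, so by Lemma~\ref{lem:final} they also create $O(fL)$ simplices.
  By Lemma~\ref{lem:deletion}, they take $O(fL\log n)$ time.
  Postprocessing takes $O(f\log n)$ time.
  Since $n\le f$ and $L=O(\log\Delta)$, the total is $O(f\log n\log\Delta)$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Each factor in the bound of Miller and Sheehy has a plain source in this proof.
There are $O(\log\Delta)$ grids, removing one grid destroys $O(f)$ simplices, and
each simplex costs $O(\log n)$ time in a heap or a dictionary.
The Steiner points do not have to form a quality mesh.
It is enough that each scale is locally of constant size and keeps the empty balls
at the scale below it small.

The question raised in~\cite{ms}, whether $\log\Delta$ can be replaced by $\log n$,
is not settled here.
Within this approach, it would call for Steiner points that can be removed in
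$O(\log n)$ rounds, each obeying the bound of Lemma~\ref{lem:stars}.

\begin{thebibliography}{99}

\bibitem{ar}
N.~M. Amato and E.~A. Ramos.
On computing Voronoi diagrams by divide-prune-and-conquer.
In \emph{Proc.\ 12th Symposium on Computational Geometry}, 1996.

\bibitem{bs}
J.~L. Bentley and M.~I. Shamos.
Divide-and-conquer in multidimensional space.
In \emph{Proc.\ 8th ACM Symposium on Theory of Computing}, 1976.

\bibitem{beg}
M.~Bern, D.~Eppstein, and J.~Gilbert.
Provably good mesh generation.
\emph{J. Comput.\ Syst.\ Sci.}, 48:384--409, 1994.

\bibitem{bowyer}
A.~Bowyer.
Computing Dirichlet tessellations.
\emph{Comput.\ J.}, 24:162--166, 1981.

\bibitem{chan}
T.~M. Chan.
Output-sensitive results on convex hulls, extreme points, and related problems.
\emph{Discrete Comput.\ Geom.}, 16:369--387, 1996.

\bibitem{csy}
T.~M. Chan, J.~Snoeyink, and C.-K. Yap.
Primal dividing and dual pruning: Output-sensitive construction of
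four-dimensional polytopes and three-dimensional Voronoi diagrams.
\emph{Discrete Comput.\ Geom.}, 18:433--454, 1997.

\bibitem{devillers}
O.~Devillers.
On deletion in Delaunay triangulations.
\emph{Int.\ J. Comput.\ Geom.\ Appl.}, 12:193--205, 2002.
arXiv:cs/9907023.

\bibitem{em}
H.~Edelsbrunner and E.~P. M\"ucke.
Simulation of simplicity: A technique to cope with degenerate cases in geometric
algorithms.
\emph{ACM Trans.\ Graph.}, 9:66--104, 1990.

\bibitem{svr}
B.~Hudson, G.~L. Miller, and T.~Phillips.
Sparse Voronoi refinement.
In \emph{Proc.\ 15th International Meshing Roundtable}, 2006.

\bibitem{ms}
G.~L. Miller and D.~R. Sheehy.
A new approach to output-sensitive Voronoi diagrams and Delaunay triangulations.
arXiv:1212.5098, 2012.
Journal version in \emph{Discrete Comput.\ Geom.}, 52(3):476--491, 2014.

\bibitem{mttw}
G.~L. Miller, D.~Talmor, S.-H. Teng, and N.~Walkington.
On the radius-edge condition in the control volume method.
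\emph{SIAM J. Numer.\ Anal.}, 36:1690--1708, 1999.

\bibitem{seidel}
R.~Seidel.
Constructing higher-dimensional convex hulls at logarithmic cost per face.
In \emph{Proc.\ 18th ACM Symposium on Theory of Computing}, 1986.

\bibitem{sheehy}
D.~R. Sheehy.
An output-sensitive algorithm for computing weighted $\alpha$-complexes.
In \emph{Proc.\ Canadian Conference on Computational Geometry}, pages 145--150,
2015.

\bibitem{watson}
D.~F. Watson.
Computing the $n$-dimensional Delaunay tessellation with application to Voronoi
polytopes.
\emph{Comput.\ J.}, 24:167--172, 1981.

\bibitem{yap}
C.-K. Yap.
Symbolic treatment of geometric degeneracies.
\emph{J. Symbolic Comput.}, 10:349--370, 1990.

\end{thebibliography}

\end{document}
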